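\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\ess}{\widehat\mu_{\mathrm{ess}}}

\title{Total splitting and essential minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the essential minimum of the height on the points of $\PP^n$ which are totally split at a finite set $S$ of primes is $\frac{n}{n+1}\sum_{p\in S}\frac{\log p}{p}$, up to an error bounded in terms of $n$ alone. We deduce the size of the smallest integer-valued polynomial of given degree in $n$ variables, and an equidistribution theorem.
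\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An algebraic point whose conjugates all lie in a fixed local field cannot in general have small height: the conjugates satisfy many congruences, and the product formula turns these into a lower bound. Since the work of Bombieri and Zannier \cite{BZ}, one would like to know whether such bounds give the true order of the height.

Let $S$ be a non-empty finite set of primes, and put
\[\sigma=\sigma(S):=\sum_{p\in S}\frac{\log p}{p}.\]
A point $x\in\PP^n(\overline\Q)$ is \emph{totally $S$-adic} if every prime of $S$ splits completely in $\Q(x)$. We denote by $\ess(\PP^n,S)$ the infimum of the real numbers $t$ for which the totally $S$-adic points of height at most $t$ are Zariski dense.

For the Weil height on the line, Bombieri and Zannier placed this number between $\frac12\sum_{p\in S}\frac{\log p}{p+1}$ and $\sum_{p\in S}\frac{\log p}{p-1}$. Refinements and extensions are due to Fili \cite{Fili}, Fili and Petsche \cite{FP} and Pottmeyer \cite{Pott}, among others. In dimension $n$, the count underlying the determinant method of Bombieri--Pila and Heath-Brown \cite{BP,HB}, in Salberger's global form \cite{Sal}, gives the lower bound $\frac n{n+1}\sigma+O(1)$. In the other direction, Rumely's Fekete--Szeg\H o theorem \cite{Rum} provides infinitely many totally $S$-adic algebraic integers whose conjugates have modulus at most $e^{\sigma+O(1)}$. Taking them as coordinates gives the upper bound $\sigma+O(1)$, and we know of no better one in the literature. We prove that the lower bound is the correct one:
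\begin{quote}\it
For every $n$ there is a constant $c_n$ such that, for every non-empty finite set $S$ of primes,
\[\Big|\,\ess(\PP^n,S)-\frac n{n+1}\sum_{p\in S}\frac{\log p}{p}\,\Big|\leqslant c_n.\]
\end{quote}
The precise statement is Theorem \ref{Thm:main}. The case $n=1$ is not excluded, but our concern is with $n\geqslant2$. This case does not reduce to the line, since the coefficient of $\sigma$ increases with $n$.

On the line, a split point is obtained by approximating a split polynomial by an integral one. Smith \cite{Smith} showed, at the real place, how to do this optimally by controlling all the successive minima of a lattice of polynomials. His method has been applied to essential minima by Burgos Gil, Menares, Qu and Sombra \cite{BMQS}, and extended to curves by Qu and Yang \cite{QY}. In higher dimension, Moret-Bailly's theorem \cite{MB} gives totally split points with no control of the height, whereas Szachniewicz's theorem \cite{Sz} controls heights but gives no splitting.

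There are two obstacles to approximating local equations in $\PP^n$. First, the lattice of forms which vanish to high order at all $\F_p$-points, for all $p\in S$, is far from being semistable: its short vectors vanish on the subvarieties of small height. We enclose these subvarieties in a sequence of auxiliary hypersurfaces, one for each dyadic degree, and discard the reduction of each hypersurface at the primes which are large enough with respect to its degree. After this small sacrifice, a lower bound for the height which held only at generic points holds at every point, and Zhang's ampleness theorem controls the last minimum of the lattice.

Secondly, the residue classes which remain need not form a complete intersection, so there is no evident system of $n$ local equations to approximate. We therefore use only $n-1$ equations, and cut out a curve which has integral reduction and contains many $p$-adic discs. The last equation is found on this curve, by an argument in its Jacobian of the kind used in \cite{MB,Rum}.

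Section \ref{Sec:rem} fixes the notation and states the two facts from Arakelov geometry that we need. The lower bounds, and the approximation property which follows from them, are proved in Section \ref{Sec:lower}. Section \ref{Sec:constr} contains the construction of the points. Section \ref{Sec:appl} gives applications to successive minima, to integer-valued polynomials and to equidistribution.

\section{Reminders on heights and small sections}\label{Sec:rem}

We fix $n\geqslant1$. The constants $c_1,c_2,\dots$ and those implied by $O(\cdot)$ depend only on $n$, unless otherwise stated. A \emph{form} is a homogeneous polynomial in $X=(X_0,\dots,X_n)$, and $N_k=\binom{k+n}{n}$. Affine space is the open set $X_0\neq0$, with coordinates $x_i=X_i/X_0$.

\subsection{Heights and multiplicities}

Let $v$ be a place of $\Q$. We give $\C_v^{n+1}$ the maximum norm if $v$ is finite, and the Hermitian norm if $v=\infty$. The corresponding absolute logarithmic height $h$ is non-negative, and differs from the Weil height by at most $\frac12\log(n+1)$. For a form $F$ of degree $k$ and $x\in\PP^n(\C_v)$, put
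\[|F|_v(x)=|F(x)|_v/\|x\|_v^k,\qquad \|F\|=\sup|F|_\infty.\]
The norm $\|F\|$ is at most the sum of the absolute values of the coefficients.

If $f$ is a function on $\PP^n(\C_v)$ and $x\in\PP^n(\overline\Q)$, let $\langle f,x\rangle$ be the mean of $f$ over the conjugates of $x$. If $F$ has rational coefficients and $F(x)\ne0$, the product formula reads
\begin{equation}\label{Equ:product}
k\,h(x)=-\sum_v\langle\log|F|_v,x\rangle .
\end{equation}

We regard $a\in\PP^n(\F_p)$ as a closed point of $\PP^n_\Z$, with ideal sheaf $\m_a$. For $x\in\PP^n(\C_p)$, the inverse image of $\m_a$ in the ring of integers of $\C_p$ is generated by one element, whose absolute value we write $e^{-\lambda_a(x)}$. Thus $0\leqslant\lambda_a\leqslant\log p$, and $\lambda_a(x)=0$ unless $x$ reduces to $a$. If $x\in\PP^n(\Q_p)$ reduces to $a$, then $\lambda_a(x)=\log p$. For $U\subset\PP^n(\F_p)$ we put $\lambda_U=\sum_{a\in U}\lambda_a$, so that $\lambda_U\leqslant\log p$. If an integral form $F$ lies in $\m_a^{m_a}$ for every $a\in\PP^n(\F_p)$, then
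\begin{equation}\label{Equ:mult}
-\log|F|_p\geqslant\sum_am_a\lambda_a .
\end{equation}

\subsection{Heights of cycles}

Let $\widehat h(\mathscr Z)$ be the height of a cycle $\mathscr Z$ on $\PP^n_\Z$ with respect to $\mathcal O(1)$ and its Fubini--Study metric. The closure of an algebraic point $x$ has height $[\Q(x):\Q]\,h(x)$. A cycle of degree $d$ in $\PP^n_{\F_p}$ has height $d\log p$. Let $\mathscr Z$ be an effective horizontal cycle, and $F$ a rational form of degree $k$ which vanishes on no component of $\mathscr Z$. By \cite[\S3.2]{BGS},
\begin{equation}\label{Equ:bezout}
\widehat h(\mathscr Z\cdot\operatorname{div}F)\leqslant k\,\widehat h(\mathscr Z)+\deg(\mathscr Z_\Q)\log\|F\|.
\end{equation}

\subsection{Arithmetic ampleness}

The following statement combines Zhang's arithmetic Nakai--Moishezon criterion with his theorem on successive minima \cite[Theorems 4.2 and 5.2]{Zhang}.

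\begin{theo}[Zhang]\label{Thm:zhang}
Let $\mathscr X$ be an integral scheme, projective and flat over $\Z$, with smooth generic fibre. Let $\overline{\mathscr L}$ be a Hermitian line bundle on $\mathscr X$ which is ample on $\mathscr X_\Q$, nef on every closed fibre, and has a smooth metric of positive curvature. Suppose that the infimum of $h_{\overline{\mathscr L}}$ on $\mathscr X(\overline\Q)$ is positive. Then, for all large $j$, the elements of $H^0(\mathscr X,\mathscr L^{\otimes j})$ of supremum norm at most $1$ span $H^0(\mathscr X_\Q,\mathscr L_\Q^{\otimes j})$.
\end{theo}

\section{Lower bounds for the height}\label{Sec:lower}

We first bound the height from below outside a hypersurface. We then remove the exceptional hypersurface, at the price of some residue classes. For $T\geqslant1$ we write
\[\rho(T)=\sum_{p\in S,\ p>T}\frac{\log p}{p}.\]
Mertens' estimate gives
\begin{equation}\label{Equ:mertens}
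\rho(T)-\rho(T')\leqslant\log(T'/T)+4\qquad(1\leqslant T\leqslant T').
\end{equation}

\subsection{Generic points}

\begin{lemm}\label{Lem:siegel}
Let $k\geqslant1$, and let integers $m_a\geqslant0$ be given for $p\in S$ and $a\in\PP^n(\F_p)$. There is a non-zero integral form $F$ of degree $k$ which lies in every $\m_a^{m_a}$ and satisfies
\[\log\|F\|\leqslant\log N_k+\frac1{N_k}\sum_{p\in S}\ \sum_{a\in\PP^n(\F_p)}\binom{m_a+n}{n+1}\log p .\]
\end{lemm}
\begin{proof}
The local ring at $a$ is regular of dimension $n+1$, so $\m_a^m$ has colength $\binom{m+n}{n+1}$. The double sum therefore bounds the logarithm of the index in $\Z^{N_k}$ of the lattice of admissible forms. Apply Minkowski's theorem to a cube.
\end{proof}

If $x$ is totally $S$-adic and $p\in S$, the reductions of the conjugates of $x$ define a probability measure $\nu_{x,p}$ on $\PP^n(\F_p)$. A sequence of points is called \emph{generic} if each hypersurface contains only finitely many of its terms.

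\begin{prop}\label{Pro:generic}
Let $(x_i)$ be a generic sequence of totally $S$-adic points such that $\nu_{x_i,p}$ tends to a limit $\nu_p$ for each $p\in S$. Then
\[\liminf_{i\to\infty} h(x_i)\geqslant\frac n{n+1}\sum_{p\in S}\log p\sum_{a\in\PP^n(\F_p)}\nu_p(a)^{1+1/n}\geqslant\frac n{n+1}\sum_{p\in S}\frac{\log p}{p+1}.\]
\end{prop}
\begin{proof}
Choose real numbers $t_a\geqslant0$ and apply Lemma \ref{Lem:siegel} with $m_a=\lceil kt_a\rceil$. We have $F(x_i)\neq0$ for large $i$. Use \eqref{Equ:product} and \eqref{Equ:mult}, and let first $i$ and then $k$ tend to infinity. We obtain
\[\liminf_{i\to\infty} h(x_i)\geqslant\sum_{p\in S}\log p\sum_a\Big(\nu_p(a)t_a-\frac{t_a^{n+1}}{n+1}\Big).\]
The choice $t_a=\nu_p(a)^{1/n}$ gives the first inequality. The second follows from convexity and from $\#\PP^n(\F_p)\leqslant(p+1)^n$.
\end{proof}

We also need a version in which the degree of the hypersurface is controlled.

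\begin{lemm}\label{Lem:scale}
For every integer $T\geqslant2$ there is a primitive integral form $F_T$ of degree $T$ such that every $x\in\PP^n(\overline\Q)$ with $F_T(x)\neq0$ satisfies
\begin{equation}\label{Equ:scale}
\sum_{p\in S,\ p\leqslant T}\frac{\langle\lambda_{\PP^n(\F_p)},x\rangle}{p+1}\leqslant h(x)+\frac{\sigma-\rho(T)}{n+1}+c_1,
\end{equation}
where $c_1\geqslant0$.
\end{lemm}
\begin{proof}
In Lemma \ref{Lem:siegel} take $k=T$, with $m_a=\lceil T/(p+1)\rceil$ if $p\leqslant T$ and $m_a=0$ otherwise. Since $N_T\geqslant T^n/n!$, the coefficient of $\log p$ in the bound is at most
\[\frac{T}{(n+1)(p+1)}\Big(1+\frac{(n+1)(p+1)}{T}\Big)^{n+1}\leqslant\frac{T}{(n+1)p}+O(1).\]
As $\sum_{p\leqslant T}\log p=O(T)$, we get $\log\|F\|\leqslant T(\sigma-\rho(T))/(n+1)+O(T)$. Now \eqref{Equ:product} and \eqref{Equ:mult} give \eqref{Equ:scale} whenever $F(x)\ne0$. Let $F_T$ be the primitive part of $F$.
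\end{proof}

\subsection{A lower bound at every point}

For $p\in S$ put
\[\varepsilon_p=\tfrac12e^{-\rho(p)/n},\qquad T_p=\tfrac12\varepsilon_p\,p .\]
Let $U_p\subset\F_p^n$ be the set of affine points at which none of the forms $F_T$, for $T\in\{2,4,8,\dots\}$ and $T\leqslant T_p$, vanishes modulo $p$.

\begin{lemm}\label{Lem:U}
We have $\#U_p\geqslant(1-\varepsilon_p)p^n$ and $\sum_{p\in S}\varepsilon_p\frac{\log p}{p}\leqslant n$.
\end{lemm}
\begin{proof}
The product of these forms is non-zero modulo $p$, and its degree is at most $2T_p=\varepsilon_pp$. It thus has at most $\varepsilon_pp^n$ zeros in $\F_p^n$.

The intervals $[\rho(p),\rho(p)+\frac{\log p}p)$ are disjoint and have length less than $\log2$. On the interval attached to $p$ we therefore have $\varepsilon_p\leqslant e^{-u/n}$, and the sum is at most $\int_0^\infty e^{-u/n}\,\mathrm du=n$.
\end{proof}

\begin{prop}\label{Pro:every}
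Every $x\in\PP^n(\overline\Q)$ satisfies
\[h(x)-\sum_{p\in S}\frac{\langle\lambda_{U_p},x\rangle}{p+1}\geqslant-\frac{\sigma}{n+1}-c_1-7 .\]
\end{prop}
\begin{proof}
Fix $J$ with $2^J\geqslant\max S$. Let $T$ be the largest element of $\{2,4,\dots,2^J\}$ with $F_T(x)\neq0$, and let $T=1$ if there is none. In both cases \eqref{Equ:scale} holds, and it bounds the contribution of the primes $p\leqslant T$. It remains to show that the primes $p>T$ contribute at most $\rho(T)/(n+1)+7$.

Suppose that $T_p\geqslant2T$. Then $2T\leqslant 2^J$, so $F_{2T}(x)=0$. By the definition of $U_p$, no conjugate of $x$ reduces to a point of $U_p$. Hence $p$ contributes nothing.

Let $q$ be the largest prime of $S$ with $q>T$ and $T_q<2T$. If there is no such prime we have finished. Otherwise the contribution to be estimated is at most $D=\rho(T)-\rho(q)$. The inequality $T_q<2T$ means that $\log(q/T)<\rho(q)/n+\log8$. By \eqref{Equ:mertens},
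\[D\leqslant\frac{\rho(q)}n+7=\frac{\rho(T)-D}{n}+7 .\]
Thus $D\leqslant\rho(T)/(n+1)+7$.
\end{proof}

\subsection{Approximation by integral forms}

Put
\[\Lambda=\frac{\sigma}{n+1}+c_1+8,\qquad k_0=\prod_{p\in S}(p+1)(p+5).\]
For a multiple $k$ of $k_0$, let $\Gamma_k$ be the lattice of integral forms of degree $k$ which lie in $\m_a^{k/(p+1)}$ for all $p\in S$ and $a\in U_p$. For any prime $p$ we write $\Gamma_{k,p}=\Gamma_k\otimes\Z_p$. This is the set of forms over $\Z_p$ which satisfy the conditions imposed at $p$, if there are any.

\begin{prop}\label{Pro:approx}
Let $k$ be a sufficiently large multiple of $k_0$, and let $b\geqslant1$ be an integer. Let $S'\supset S$ be a finite set of primes, and for each $p\in S'$ let $G_p$ be a form of degree $k$ over $\Q_p$. Then there is a form $G$ over $\Q$, integral outside $S'$, such that
\[G-G_p\in b\,\Gamma_{k,p}\quad(p\in S'),\qquad\|G\|\leqslant b\,N_k\,e^{k\Lambda}.\]
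\end{prop}
\begin{proof}
Let $\pi:\mathscr X\to\PP^n_\Z$ be the blow-up of all the closed points in the sets $U_p$, and let $E_p$ be the exceptional divisor over $U_p$. Consider
\[\mathscr L=\pi^*\mathcal O(k_0)\Big(-\sum_{p\in S}\frac{k_0}{p+1}E_p\Big),\]
with the Fubini--Study metric multiplied by $e^{-k_0\Lambda}$. The global sections of $\mathscr L^{\otimes k/k_0}$ form the lattice $\Gamma_k$.

The bundle $\mathscr L$ is nef on the fibres. This is clear for $p\notin S$, and for a curve contained in $E_p$. Let $C$ be another integral curve over $p\in S$. The forms $X_i^pX_j-X_iX_j^p$ are sections of $\pi^*\mathcal O(p+1)(-E_p)$, and they have finitely many common zeros on $\PP^n_{\F_p}$. One of them is therefore not identically zero on $C$, so that $\mathscr L\cdot C\geqslant0$.

Proposition \ref{Pro:every} shows that, for every algebraic point $x$,
\[h_{\overline{\mathscr L}}(x)=k_0\Big(h(x)-\sum_{p\in S}\frac{\langle\lambda_{U_p},x\rangle}{p+1}+\Lambda\Big)\geqslant k_0 .\]
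By Theorem \ref{Thm:zhang}, for large $k$ the lattice $\Gamma_k$ contains $N_k$ linearly independent forms $B_i$ with $\|B_i\|\leqslant e^{k\Lambda}$. The Chinese remainder theorem gives a form $G$ which satisfies the local conditions. These conditions are preserved when we subtract an integral combination of the $bB_i$. We can thus arrange that $G=\sum t_ibB_i$ with $0\leqslant t_i<1$.
\end{proof}

\section{Construction of totally split points}\label{Sec:constr}

We apply Proposition \ref{Pro:approx} $n$ times, and each application adds about $\Lambda$ to the height. The first $n-1$ applications produce a curve, and the last one a divisor on this curve.

\subsection{A curve with many $p$-adic discs}\label{SubSec:curve}

If $n=1$, the curve is $\PP^1$ and there are no equations to choose in what follows.

Fix a prime $\ell>n$ with $\ell\notin S$ and $\ell\nmid k_0$. Let $k$ be a large multiple of $k_0$ which is prime to $\ell$. When a prime $p\in S$ is under discussion, we write
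\[r=\frac{k}{p+1},\qquad m=\frac{k}{p+5},\qquad w=m^{n-1},\qquad s=\lceil\log_pm\rceil+1 .\]
Since $p(p+1)<(p-1)(p+5)$, for large $k$ we have
\begin{equation}\label{Equ:room}
m+\frac{m}{p-1}+s<r\leqslant\frac{k-1}{p}-n .
\end{equation}

The module $\Gamma_{k,p}$ maps onto the part of degree $k$ of $\Z_p[X]/(X_0^2)$. Indeed, consider a monomial $X_0^\epsilon\prod_{j\geqslant1}X_j^{pq_j+s_j}$ of degree $k$, with $\epsilon\in\{0,1\}$ and $0\leqslant s_j<p$. It is congruent modulo $X_0^{\epsilon+1}$ to
\[X_0^\epsilon\prod_{j\geqslant1}X_j^{s_j}\big(X_j^p-X_jX_0^{p-1}\big)^{q_j},\]
and this form lies in $\Gamma_{k,p}$ because $\sum q_j\geqslant r$ by \eqref{Equ:room}. For $1\leqslant i\leqslant n-1$ we can therefore choose $H_{p,i}\in\Gamma_{k,p}$ with
\[H_{p,i}\equiv X_i^k-X_{i-1}X_n^{k-1}\pmod{X_0^2}.\]
We also put
\[Q_{p,i}=X_0^{5m}\prod_{j=0}^{mp-1}(X_i-jX_0).\]
Proposition \ref{Pro:approx}, with $b=\ell\prod_{p\in S}p$, gives for large $k$ integral forms $f_1,\dots,f_{n-1}$ of degree $k$ such that $\|f_i\|\leqslant e^{k(\Lambda+1)}$ and
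\[f_i\equiv Q_{p,i}+H_{p,i}\pmod{p\,\Gamma_{k,p}}\quad(p\in S),\qquad
f_i\equiv\sum_{j=0}^nj^{\,i-1}X_j^k\pmod\ell,\]
where $0^0=1$. Let $Y\subset\PP^n_\Q$ be the scheme defined by the $f_i$. Let $\mathscr Y$ be its closure in $\PP^n_\Z$, with closed fibres $Y_p$, and let $d=k^{n-1}$.

\begin{lemm}\label{Lem:curve}
The scheme $Y$ is a smooth, geometrically integral curve of degree $d$, and lies on no hypersurface of degree less than $k$. For $p\in S$, the scheme $\mathscr Y_{\Z_p}$ is defined by the $f_i$, and $Y_p$ is integral. Moreover
\begin{equation}\label{Equ:hY}
\widehat h(\mathscr Y)\leqslant d\,\big(\widehat h(\PP^n_\Z)+(n-1)(\Lambda+1)\big).
\end{equation}
\end{lemm}
\begin{proof}
Any $n-1$ columns of the matrix $(j^{\,i-1})$ are independent modulo $\ell$. A common zero of the $f_i$ modulo $\ell$ thus has at least $n$ non-zero coordinates, and the Jacobian matrix has rank $n-1$ there. Hence $Y$ is a smooth complete intersection of dimension one, which proves the first sentence.

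Let $p\in S$. We have $f_i\equiv X_i^k-X_{i-1}X_n^{k-1}$ modulo $(p,X_0^2)$. The scheme defined by the $f_i$ over $\F_p$ therefore meets the hyperplane $X_0=0$ only at $(0:\dots:0:1)$, and the differentials of the $f_i$ are independent at this point. So this scheme is a complete intersection of dimension one, and all its components pass through one smooth point. It is therefore integral. The scheme defined by the $f_i$ over $\Z_p$ is then flat, and equals $\mathscr Y_{\Z_p}$.

Finally, \eqref{Equ:hY} follows by applying \eqref{Equ:bezout} to $f_1,\dots,f_{n-1}$ in turn. At each step we discard the vertical components, which have non-negative height.
\end{proof}

Let $p\in S$ and $a\in U_p$, and represent $a$ by integers $0\leqslant a_i<p$. Substitute $X_0=1$ and $x_i=a_i+py_i$. Then $f_i-Q_{p,i}\in p^r\Z_p[y_1,\dots,y_n]$, and
\[Q_{p,i}=p^m\,u_i(y_i)\prod_{j=0}^{m-1}(y_i-j),\]
where the polynomial $u_i$ is congruent to a non-zero constant modulo $p$.

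Choose $j_1,\dots,j_{n-1}\in\{0,\dots,m-1\}$. Put $y_i=j_i+p^sz_i$ for $i<n$, and $y=y_n$. The number $\prod_{j\neq j_i}(j_i-j)=\pm j_i!\,(m-1-j_i)!$ has valuation at most $m/(p-1)$, and each of its factors has valuation less than $s$. By \eqref{Equ:room}, after division by suitable constants the equations $f_i=0$ become
\begin{equation}\label{Equ:disc}
z_i+p\,\varphi_i(z_1,\dots,z_{n-1},y)=0\qquad(1\leqslant i\leqslant n-1),
\end{equation}
where the $\varphi_i$ are polynomials over $\Z_p$. By Hensel's lemma this system has a unique solution in the ring $\Z_p\langle y\rangle$ of restricted power series. The solution parametrizes a closed disc $B$ in the curve $Y_{\Q_p}$, and $y$ identifies $B(\Q_p)$ with $\Z_p$.

We obtain in this way $w$ disjoint discs over each $a\in U_p$. Let $\mathcal B_p$ be the set of all these discs. If $G$ is a form over $\Q_p$, we denote by $\|G\|_B$ the Gauss norm of its restriction $G|_B\in\Q_p\langle y\rangle$. If $G$ does not vanish on $Y$, we put $|G|_{Y_p}=p^{-e}$, where $e$ is the order of $G$ along $Y_p$.

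\begin{lemm}\label{Lem:norm}
If $G$ is a form of degree $M$ over $\Q_p$ which does not vanish on $Y$, then
\[w\cdot\#U_p\cdot\log|G|_{Y_p}\leqslant\sum_{B\in\mathcal B_p}\log\|G\|_B+Md\log p .\]
\end{lemm}
\begin{proof}
Since $\#\mathcal B_p=w\cdot\#U_p$, we may scale $G$ so that $|G|_{Y_p}=1$. As $Y_p$ is integral, $G$ is then a section of $\mathcal O(M)$ on $\mathscr Y_{\Z_p}$, with non-zero restriction to $Y_p$. Let $e_a$ be the length of $\mathcal O_{Y_p,a}/(G)$. We have $\sum_ae_a\leqslant Md$.

Let $R$ be the completed local ring of $\mathscr Y$ at $a\in U_p$, and let $t=x_n-a_n$. Modulo $p$, the initial form of $f_i$ at $a$ is $\pm(x_i-a_i)^m$, because $r>m$. Hence $R/(p,t)$ has length $w$. Being Cohen--Macaulay, $R$ is free of rank $w$ over $\Z_p[[t]]$.

Let $\mathrm N(t)\in\Z_p[[t]]$ be the norm of $G$. Its reduction modulo $p$ has order $e_a$, so the Gauss norm of $\mathrm N(py)$ is at least $p^{-e_a}$. On the other hand, the discs over $a$ give $w$ distinct homomorphisms $R\to\Z_p\langle y\rangle$ which extend $t\mapsto py$. They split $R$ over the fraction field of $\Z_p\langle y\rangle$, so that $\mathrm N(py)=\prod_{B\text{ over }a}G|_B$. Therefore
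\[\sum_{B\text{ over }a}\log\|G\|_B\geqslant-e_a\log p .\]
Summing over $a\in U_p$ gives the result.
\end{proof}

\subsection{Split divisors on the curve}

The curve $Y$ is now fixed, and $g$ denotes its genus. We construct local forms whose zeros on $Y$ are rational, and remain so under perturbation.

\begin{prop}\label{Pro:local}
Let $p\in S$. There is an integer $M_p\geqslant1$ such that, for every large multiple $M$ of $M_p$, there is a form $G_p$ of degree $M$ over $\Q_p$ with the following property. Let $G$ be any form of degree $M$ over $\Q_p$ such that
\[\|G-G_p\|_B\leqslant p^{-2}M^{-4g-4}\qquad(B\in\mathcal B_p).\]
Then the divisor of $G$ on $Y_{\Q_p}$ consists of $Md$ distinct points of $\bigcup_BB(\Q_p)$, and
\[\sum_{B\in\mathcal B_p}\log\|G\|_B=\frac{Md\log p}{p-1}.\]
\end{prop}
\begin{proof}
\emph{Step 1: the number of zeros in each disc.}
For each $B$, the equations \eqref{Equ:disc} define a smooth $\Z_p$-model of the affine part of $Y$, whose special fibre is the affine line. Glue these models along their generic fibres. The resulting scheme is separated, because the discs lie in disjoint polydiscs. By Nagata's compactification theorem and Lipman's resolution \cite{Lip}, it is open in a regular proper model $\mathscr Z$ which dominates $\mathscr Y_{\Z_p}$.

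Each $B$ thus determines a component $C_B$ of the special fibre of $\mathscr Z$, of multiplicity one. The order of a form $G$ along $C_B$ is $-\log_p\|G\|_B$. The closure of a point of $B(\Q_p)$ meets $C_B$ transversally and meets no other component.

Let $L$ be the inverse image of $\mathcal O(1)$ on $\mathscr Z$, and let $I$ be the intersection matrix of the components $C$ of the special fibre. The matrix $I$ is negative semidefinite, and its kernel is spanned by the whole fibre \cite[\S9.1]{Liu}. Let $A$ be obtained from $-I$ by adding $p-1$ to the diagonal entries indexed by the $C_B$. Then $A$ is positive definite and irreducible, and its off-diagonal entries are non-positive. Consequently all the entries of $A^{-1}$ are positive.

The vector $(L\cdot C)_C$ is non-negative and non-zero. Its image $(u_C)_C$ under $A^{-1}$ therefore has positive rational entries. Put $V=\sum u_CC$ and $\theta_B=(p-1)u_{C_B}$. Then
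\begin{equation}\label{Equ:V}
(L+V)\cdot C_B=\theta_B,\qquad(L+V)\cdot C=0\ \text{ for the other components }C.
\end{equation}
Intersecting with the whole fibre gives $\sum_B\theta_B=d$.

\smallskip
\emph{Step 2: the position of the zeros.}
When all the numbers $d_B=M\theta_B$ are integers, let $D^0_M$ be the divisor of degree $Md$ formed by the points $y=0,1,\dots,d_B-1$ of each disc $B$. We move $2g$ of its points so as to make it linearly equivalent to $ML$. If $g=0$ there is nothing to do.

Let $J$ be the Jacobian of $Y$, and fix a disc $B_0$. The Abel--Jacobi map on $Y^g$ is generically \'etale. We can thus choose two $g$-tuples $c,c'$ at which it is \'etale, consisting of $2g$ distinct points of $B_0$ whose coordinates $y$ are non-negative integers. Choose a small open subgroup $\Omega$ of the compact group $J(\Q_p)$. The maps $\zeta\mapsto\sum_j[\zeta_j-c_j]$ and $\zeta'\mapsto\sum_j[\zeta'_j-c'_j]$ are then analytic isomorphisms from neighbourhoods of $c$ and $c'$ in $B_0(\Q_p)^g$ onto $\Omega$. We may assume that the $2g$ coordinates stay a fixed distance apart on these neighbourhoods.

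By continuity there is an $e$ such that two points of the same $B(\Q_p)$, with coordinates congruent modulo $p^e$, differ by an element of $\Omega$. Choose $M_1$ such that all the $M_1u_{C_B}$ are integers divisible by $p^e$. For every $j\geqslant1$,
\[[D^0_{jM_1}-jM_1L]\equiv j\,[D^0_{M_1}-M_1L]\pmod\Omega .\]
Put $M_p=M_1\,[J(\Q_p):\Omega]$. If $M$ is a multiple of $M_p$, the class $\xi=[D^0_M-ML]$ lies in $\Omega$.

For large $M$, the points of $c$ and $c'$ occur in $D_M^0$. Given $\omega\in\Omega$, replace them by the tuples $\zeta$ and $\zeta'$ whose images are $\omega$ and $-\xi-\omega$. The resulting divisor $D$ is linearly equivalent to $ML$. Consider the set of $\omega$ for which a new point is at distance less than $M^{-2}$ from a point of $D^0_M$ in $B_0$. It is a union of at most $2gMd$ sets, each of Haar measure at most $M^{-2}$ times a constant independent of $M$. For large $M$ we may choose $\omega$ outside this set.

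Let $y_1,\dots,y_{d_B}$ be the coordinates of the points of $D$ in a disc $B$. For large $M$ we have
\begin{equation}\label{Equ:spacing}
|y_i-y_j|_p\geqslant M^{-2}\quad(i\neq j),\qquad
\prod_{j\neq i}|y_i-y_j|_p\geqslant p^{-d_B/(p-1)}M^{-4g-2}.
\end{equation}
To see the second inequality, note that a class modulo $p^\alpha$ contains at most $d_Bp^{-\alpha}+1$ of the integers $0,\dots,d_B-1$, and that only the exponents $1\leqslant\alpha\leqslant2\log_pM$ contribute. The new points account for at most $2g$ further factors, each at least $M^{-2}$.

\smallskip
\emph{Step 3: the form and its perturbations.}
The complete intersection $Y$ is projectively normal, so $D$ is cut out by a form $G_p$ of degree $M$ over $\Q_p$. Write the divisor of $G_p$ on $\mathscr Z$ as $\overline D+W$, with $W$ vertical. By \eqref{Equ:V}, the divisor $W+MV$ is orthogonal to every component. It is thus a multiple of the fibre, and the coefficient of $C_B$ shows that the multiple is an integer. After multiplying $G_p$ by a power of $p$ we have $W=-MV$, so that
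\[\|G_p\|_B=p^{d_B/(p-1)}\qquad(B\in\mathcal B_p).\]
If $G$ is as in the statement, then $\|G\|_B=\|G_p\|_B$. This gives the formula for the sum.

By Weierstrass preparation, $G_p|_B$ is the product of $\prod_j(y-y_j)$, of a constant of absolute value $\|G_p\|_B$, and of an element of $1+p\Z_p\langle y\rangle$. Choose $\beta$ with $p^{-1}M^{-2}\leqslant p^{-\beta}<M^{-2}$, and substitute $y=y_i+p^\beta z$. By \eqref{Equ:spacing},
\[G_p|_B\in\gamma\,(z+p\Z_p\langle z\rangle),\qquad\text{where }|\gamma|_p\geqslant p^{-1}M^{-4g-4}.\]
The same then holds for $G|_B$, which by Hensel's lemma has a zero in $y_i+p^\beta\Z_p$. We have found $Md$ distinct rational zeros of $G$ on $Y$, so there are no others.
\end{proof}

\subsection{The essential minimum}

\begin{theo}\label{Thm:main}
There is a constant $c_2$, depending only on $n$, such that for every non-empty finite set $S$ of primes
\[\frac n{n+1}\sum_{p\in S}\frac{\log p}{p+1}\leqslant\ess(\PP^n,S)\leqslant\frac n{n+1}\sum_{p\in S}\frac{\log p}{p}+c_2 .\]
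More precisely, there is a Zariski dense set of points of height at most $\frac n{n+1}\sigma+c_2$ all of whose conjugates lie in $\Z_p^n$, for every $p\in S$.
\end{theo}

The two sums in this statement differ by less than $1$.

\begin{proof}
A Zariski dense set of algebraic points contains a generic sequence. After passing to a subsequence, Proposition \ref{Pro:generic} applies and gives the lower bound.

For the upper bound, fix $k$ and $Y$ as in \S\ref{SubSec:curve}. Let $M$ tend to infinity through the common multiples of $k_0$ and the $M_p$. For $p\in S$, let $G_p$ be given by Proposition \ref{Pro:local}, and put
\[\kappa_p=\frac M{p+1}-\lceil(4g+4)\log_pM\rceil-2 .\]
By Proposition \ref{Pro:approx} there is a rational form $G$ of degree $M$, integral outside $S$, with
\[G-p^{\kappa_p}G_p\in\Gamma_{M,p}\quad(p\in S),\qquad\log\|G\|\leqslant M\Lambda+o(M).\]
An element of $\Gamma_{M,p}$ has norm at most $p^{-M/(p+1)}$ on each disc of $\mathcal B_p$. Proposition \ref{Pro:local} therefore applies to $p^{-\kappa_p}G$. The zeros of $G$ on $Y$ thus form a Galois-stable set $D$ of $Md$ distinct algebraic points, all of whose conjugates lie in $\Z_p^n$ for each $p\in S$.

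Apply Lemma \ref{Lem:norm} to $p^{-\kappa_p}G$. Since $d/w=(p+5)^{n-1}$, we get
\[\frac1M\log|G|_{Y_p}\leqslant\eta_p+o(1),\qquad
\eta_p:=\Big(\frac{p\,(p+5)^{n-1}}{(p-1)\,\#U_p}-\frac1{p+1}\Big)\log p .\]
By Lemma \ref{Lem:U} and the inequality $\varepsilon_p\leqslant\frac12$, we have $\eta_p\leqslant\big(2\varepsilon_p+O(1/p)\big)\frac{\log p}p$. Hence $\sum_{p\in S}\eta_p\leqslant O(1)$.

The cycle $\mathscr Y\cdot\operatorname{div}G$ consists of the closure of $D$, of a multiple of $Y_p$ of height $-d\log|G|_{Y_p}$ for each $p\in S$, and of an effective vertical cycle outside $S$. Inequalities \eqref{Equ:bezout} and \eqref{Equ:hY} give
\begin{align*}
\frac1{Md}\sum_{x\in D}h(x)
&\leqslant\frac{\widehat h(\mathscr Y)}d+\frac{\log\|G\|}M+\frac1M\sum_{p\in S}\log|G|_{Y_p}\\
&\leqslant\widehat h(\PP^n_\Z)+(n-1)(\Lambda+1)+\Lambda+\sum_{p\in S}\eta_p+o(1).
\end{align*}
For large $M$ the right-hand side is at most $H:=\frac n{n+1}\sigma+c_3$, where $c_3>0$ does not depend on $S$ or $k$.

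Heights are non-negative, so at least $Md/(H+1)$ points of $D$ have height at most $H+1$. Letting $M$ grow, we find infinitely many such points on $Y$. The Zariski closure of the points described in the theorem, with $c_2=c_3+1$, therefore contains $Y$. It lies on no hypersurface of degree less than $k$, and $k$ is arbitrarily large.
\end{proof}

\section{Applications}\label{Sec:appl}

We draw three consequences of Theorem \ref{Thm:main}. The second one makes no reference to algebraic points.

\subsection{Successive minima}

For $1\leqslant j\leqslant n$, let $e_j(S)$ be the infimum of the real numbers $t$ such that the totally $S$-adic points of $\PP^n$ of height at most $t$ have a Zariski closure of dimension at least $j$.

\begin{coro}
We have $e_j(S)=\frac j{j+1}\sigma(S)+O(1)$.
\end{coro}
\begin{proof}
A coordinate subspace shows that $e_j(S)\leqslant\ess(\PP^j,S)$. Conversely, an irreducible subvariety of dimension at least $j$ is mapped dominantly to $\PP^j$ by a suitable choice of $j+1$ coordinates. This projection preserves total splitting and does not increase the height. Hence $e_j(S)=\ess(\PP^j,S)$.
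\end{proof}

\subsection{Integer-valued polynomials}

The polynomials of degree at most $k$ which map $\Z^n$ to $\Z$ form a lattice, with basis the products $\prod_i\binom{x_i}{\alpha_i}$ for $\sum\alpha_i\leqslant k$. Their non-zero coefficients are thus at least $1/k!=k^{-k}e^{O(k)}$ in absolute value. The largest coefficient must be much larger than this.

\begin{coro}
Let $k\geqslant2$. Among the non-zero polynomials of degree at most $k$ which map $\Z^n$ to $\Z$, the minimum of the largest absolute value of a coefficient is
\[k^{-\frac{n}{n+1}k}\,e^{O(k)} .\]
\end{coro}
\begin{proof}
Let $F$ be the homogenization in degree $k$ of such a polynomial. Let $S$ be the set of primes up to $k$, so that $\sigma=\log k+O(1)$. The form $F$ is integral outside $S$, and $|F|_p\leqslant1$ on $\Z_p^n$ for $p\in S$. Choose a point $x$ as in Theorem \ref{Thm:main} with $F(x)\neq0$. By \eqref{Equ:product},
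\[\log\|F\|\geqslant-k\,h(x)\geqslant-\tfrac n{n+1}k\log k-O(k).\]

Conversely, the lattice has covolume $\prod_\alpha\prod_i(\alpha_i!)^{-1}$ in the space of coefficients. We have $\alpha_i!\geqslant k^{\alpha_i}e^{-k}$, and the mean of $\alpha_i$ over all $\alpha$ is $k/(n+1)$. Minkowski's theorem gives a non-zero element whose coefficients are at most $k^{-nk/(n+1)}e^{nk}$ in absolute value.
\end{proof}

\subsection{An equidistribution result}

According to the variational principle of Szpiro, Ullmo and Zhang \cite{SUZ}, in the form given by Chen \cite{Chen}, a generic sequence equidistributes when its heights attain a lower bound which is differentiable in the metric. In Proposition \ref{Pro:generic} the numbers $t_a$ play the part of the metric, and Theorem \ref{Thm:main} says that the bound is attained up to a constant. This gives the following approximate form of the principle. We denote by $\mu_p$ the uniform probability measure on $\PP^n(\F_p)$.

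\begin{coro}
Let $A\geqslant0$, and let $(x_i)$ be a generic sequence of totally $S$-adic points of height at most $\frac n{n+1}\sigma+A$. Such sequences exist, whatever $S$, when $A\geqslant c_2$. Then
\[\limsup_{i\to\infty}\sum_{p\in S}\frac{\log p}{p+1}\,\|\nu_{x_i,p}-\mu_p\|_{\ell^1}^2\leqslant2(n+1)(A+1).\]
\end{coro}
\begin{proof}
We may assume that $\nu_{x_i,p}$ tends to a limit $\nu_p$ for each $p\in S$. The inequality $u^{1/n}\geqslant1+\frac1n\log u$ and Pinsker's inequality give
\[\sum_a\nu_p(a)^{1+1/n}\geqslant\frac1{p+1}\sum_a\nu_p(a)\Big(\frac{\nu_p(a)}{\mu_p(a)}\Big)^{1/n}\geqslant\frac1{p+1}\Big(1+\frac{\|\nu_p-\mu_p\|_{\ell^1}^2}{2n}\Big).\]
Insert this in the first inequality of Proposition \ref{Pro:generic}.
\end{proof}

The total weight of the primes in this sum is $\sigma+O(1)$, while the bound does not depend on $S$. When $\sigma$ is large compared with $A+1$, the conjugates are therefore almost uniformly distributed modulo $p$ for most $p\in S$, in the sense of these weights.

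\begin{rema}
On a variety of dimension $n$ and degree $\delta$, the count of Lemma \ref{Lem:siegel} suggests the coefficient $\frac n{n+1}\delta^{1/n}$, familiar from the determinant method. This is not always the right one. On the quadric $\PP^1\times\PP^1$ the heights of the two factors add, so the essential minimum is $\sigma+O(1)$, whereas $\frac23\sqrt2<1$. What is special about $\PP^n$ is that the multiplicity allowed by nefness in Proposition \ref{Pro:approx} agrees, to first order, with the one allowed by the count of conditions. Is the essential minimum of the totally $S$-adic points asymptotic to a constant multiple of $\sigma$ on every smooth, geometrically integral polarized variety with points over all $\Q_p$? If so, does the constant depend only on the geometry of the variety?
\end{rema}

\end{document}
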